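\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Genus bounds for non-characterizing slopes]{Genus bounds for non-characterizing slopes of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy conjectured that every knot has only finitely many non-integer non-characterizing slopes, and reduced the conjecture to half-integer slopes. We prove it for every satellite knot that has several outermost companions, or a single one of winding number zero. No hypothesis on knot Floer homology is needed. If all outermost winding numbers vanish and the knot has genus $g$, a non-integer non-characterizing slope $p/q$ satisfies $|p|<(4g-2)^2$, and $|p|<20g$ when $q=2$. The main tool is a strengthening of a theorem of Gabai: the dual knot of such a surgery can be isotoped off every taut decomposing surface that it meets algebraically zero times.
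\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
Different knots can have the same Dehn surgery. Jabuka \cite{Ja} restricted this phenomenon by bounding from below the genus of any knot that yields a given manifold with a given slope. The underlying question is when a surgery determines the knot.

No slope does so for all knots \cite{HPW}, and for a single knot infinitely many integer slopes may fail \cite{BM}. In contrast, McCoy conjectured that for each knot only finitely many non-integer slopes fail \cite[Conjecture 1.1]{Mc}. Building on work of Lackenby \cite{La2} and Sorya \cite{So}, he proved this for denominators at least $3$. For half-integer slopes his method needs the knot Floer homology to be simple, in a sense he calls Property Spli$\mathbb F$F. Without that hypothesis, his argument does not control the genus of the second knot.

We settle the half-integer case for a large class of satellite knots. We do not estimate the genus of the second knot. Instead we place the two dual knots in a common sutured hierarchy, and show that either they coincide or their linking is bounded by the genus of the first knot.

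\subsection{Definitions}
Slopes $p/q$ are written in lowest terms with $q>0$. We write $E(K)$ for the exterior of a knot $K\subset S^3$, and $\mu$ for its meridian. The \emph{dual knot} is the core of the surgery solid torus in $S^3_{p/q}(K)$. The slope $p/q$ is \emph{characterizing} for $K$ if an orientation-preserving homeomorphism $S^3_{p/q}(K)\cong S^3_{p/q}(K')$ forces $K'=K$.

Let $K$ be a satellite knot. Its \emph{outermost piece} $X$ is the JSJ piece of $E(K)$ that contains $T=\partial E(K)$. The rest of $E(K)$ is a disjoint union of exteriors $E_1,\dots,E_k$ of nontrivial knots, the \emph{outermost companions}. Let $\omega_j$ be the winding number of $K$ in the solid torus complementary to $E_j$.

\begin{definition}
The satellite $K$ is \emph{null} if $k\ge2$ or $\omega_1=0$. It is \emph{totally null} if all $\omega_j$ vanish.
\end{definition}

Equivalently, $K$ is null if some nonzero class in $H^1(X)$ vanishes on $T$, that is, if $H^1(X,T)\neq0$.

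\subsection{Results}

\begin{theorem}\label{main}
A null satellite knot has only finitely many non-integer non-characterizing slopes.
\end{theorem}

\begin{theorem}\label{bound}
Let $K$ be a totally null satellite of genus $g$, and let $p/q$ be a non-characterizing slope for $K$ with $q\ge2$. Then either $|p|\le4g-2$, or there is an integer $w$ with
\begin{equation}\label{maineq}
0<(q-1)w\le 2g-1\qquad\text{and}\qquad q^2w^2\equiv1\pmod p .
\end{equation}
In particular $|p|<(4g-2)^2$. If $q=2$, then $|p|<20g$.
\end{theorem}

The new content of Theorem \ref{main} is the case $q=2$. McCoy's conjecture was known for composite knots \cite{So}, and for knots that have Property Spli$\mathbb F$F together with their mirrors, such as thin knots and $L$-space knots \cite{Mc}.

Both theorems rest on Theorem \ref{avoid}, which says that the dual knot can be isotoped off \emph{every} taut decomposing surface that it meets algebraically zero times. Gabai \cite{G2} showed that it misses \emph{some} taut surface in each such homology class. Lackenby \cite{La1} bounded its intersection with a given surface in terms of the Euler characteristic. Theorem \ref{avoid} is close in spirit to the uniqueness of guts proved by Agol and Zhang \cite{AZ}.

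\begin{remark}
We do not prove McCoy's conjecture in full. Our argument needs a cohomology class that vanishes on $T$. It therefore does not reach hyperbolic knots, or satellites with $k=1$ and $\omega_1\ne0$.
\end{remark}

\subsection{Examples}

\begin{example}\label{genusone}
Let $K$ be a satellite knot of genus one, for instance any twisted Whitehead double of a nontrivial knot. Then every non-integer slope other than $\pm1/q$, $\pm2/q$ and $\pm3/2$ is characterizing for $K$. Exceptions of the form $1/q$ do occur \cite{Br,Wa}.
\end{example}

\begin{example}\label{doubles}
For $n\ge2$, the untwisted positive Whitehead double of $T_{(2,2n+1)}$ does not have Property Spli$\mathbb F$F. It is therefore not covered by the half-integer theorem of \cite{Mc}.
\end{example}

\subsection{Applications}
Theorem \ref{avoid} also applies to twisting. In the setting below, the existence of one minimal genus Seifert surface missing $c$ follows from \cite{G2}; compare \cite{ST}.

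\begin{corollary}\label{twist}
Let $K\cup c$ be a hyperbolic link with linking number zero and with $c$ unknotted. Suppose that $q$ full twists along $c$ unknot $K$, where $|q|\ge2$. Then, given any minimal genus Seifert surface for $K$, the circle $c$ can be isotoped in $E(K)$ to miss it.
\end{corollary}

\subsection{Organization}
Section \ref{background} collects the results we quote. Section \ref{proofs} proves Theorems \ref{main} and \ref{bound}. Section \ref{examples} justifies the examples and Corollary \ref{twist}.

\section{Background material}\label{background}

\subsection{Sutured manifolds}
All $3$-manifolds are compact and oriented, and all surfaces are cooriented. A \emph{sutured manifold} $N$ has boundary $R_+\cup R_-$, possibly together with one further incompressible torus $T$. The surfaces $R_\pm$ meet along a family of circles $\gamma$, the \emph{sutures}. We coorient $R_+$ outward and $R_-$ inward.

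For a surface $H$, let $\chi_-(H)$ be the sum of $\max(0,-\chi)$ over its components. We call $N$ \emph{taut} if it is irreducible and each of $R_\pm$ is incompressible, has no closed components, and minimizes $\chi_-$ in its class in $H_2(N,\gamma\cup T)$. In that case $\chi(N)=\chi(R_-)$.

A properly embedded surface $F$, with boundary transverse to $\gamma$, is \emph{admissible} if:
\begin{itemize}
\item no component of $F$ is closed, or is a disk with boundary in $R_\pm$;
\item no component of $\partial F$ bounds a disk in $R_\pm$;
\item $F\cap T$ consists of coherently oriented essential curves.
\end{itemize}
Cutting along $F$ gives a sutured manifold $N^F$. Its surface $R_+^F$ consists of $R_+$ cut along $\partial F$, together with the copy $F_+$ of $F$ whose coorientation points outward. The surface $R_-^F\supset F_-$ is defined likewise. Each annulus of $T$ cut along $\partial F$ receives one suture, and its two halves are regarded as collars of $F_\pm$. The arcs and circles along which $F_\pm$ is joined to $R_\pm$ are the \emph{seams}.

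We call $F$ a \emph{taut decomposing surface} if it is admissible and both $N$ and $N^F$ are taut. A \emph{product disk} is a disk meeting $\gamma$ twice. A \emph{product annulus} is an annulus joining an essential curve in $R_+$ to an essential curve in $R_-$.

We use the following theorems of Gabai \cite{G1,G2}; see also Scharlemann \cite[Sections 2--4]{Sc1}.
\begin{enumerate}
\item[(S1)] If $F$ is admissible, $N^F$ is taut, and $R_\pm$ have no closed components, then $N$ is taut.
\item[(S2)] In a taut sutured manifold, product disks and product annuli are taut decomposing surfaces.
\item[(S3)] If $N\subset S^3$ is taut, every nonzero class in $H^1(N)$ is dual to a taut decomposing surface.
\item[(S4)] If $N\subset S^3$ is taut, there is a finite sequence of decompositions along taut decomposing surfaces disjoint from $T$ that ends in a manifold $N'$ with $H^1(N',T)=0$.
\end{enumerate}
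The surfaces in (S3) and (S4) are conditioned surfaces in the sense of \cite{Sc1}, product disks, or product annuli. They need no closed components, since closed surfaces in $S^3$ separate. They create no closed components of $R_\pm$, since no nonempty family of closed curves of a conditioned surface is null-homologous in $R_\pm$.

Let $F$ be a taut decomposing surface. An innermost circle argument and admissibility show that no closed seam lies in a disk in $R_\pm^F$. Since $R_\pm^F$ is incompressible, so is $F$. Hence each component of $N^F$ is $\pi_1$-injective in $N$.

\subsection{Surgery on satellite knots}
In the following, $q\ge2$.
\begin{enumerate}
\item[(D1)] The outermost piece $X$ of a satellite is a cable space, a composing space (in which case the knot is composite), or hyperbolic. In the last case $X(\mu)$ is the exterior of a $k$-component unlink \cite{Bu}.
\item[(D2)] If $X$ is Seifert fibered, then $X(p/q)$ is Seifert fibered with incompressible boundary, with one exception. In the exception the knot is a cable, of winding number $s\geq 2$, on a knot $C$, and the surgery equals $S^3_{p/(qs^2)}(C)$ with $\gcd(p,s)=1$ \cite{Go}.
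\item[(D3)] The $p/q$ surgery on a hyperbolic knot in a solid torus is irreducible with incompressible boundary \cite{Sc2,CGLS}.
\item[(D4)] If $p/q$ surgery on a hyperbolic knot in $S^3$ or in a solid torus contains an essential torus, then it is a graph manifold \cite[Theorem 1.1 and Corollary A.2]{GL2}.
\item[(D5)] Every non-integer slope is characterizing for a composite knot. For any knot, all slopes with sufficiently large denominator are characterizing \cite{So}.
\end{enumerate}
We also use the theorem of Gordon and Luecke \cite{GL1} that the exterior of a nontrivial knot has only one $S^3$ filling.

\subsection{Correction terms}\label{dinv}
Let $Y=S^3_{p/2}(K)$ with $p>0$ odd, and let $J$ be the dual knot. Let $\mathfrak s_0$ be the self-conjugate spin$^c$-structure, and identify $H^2(Y)$ with $H_1(Y)$. In the standard labelling by $\mathbb Z/p\mathbb Z$, the structure $\mathfrak s_0+t[J]$ has label $\frac{p+1}2\pm t$. The formula of Ni and Wu \cite[Proposition 1.6]{NW} and the lens space recursion \cite[Proposition 4.8]{OS} give
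\begin{align}
d(Y,\mathfrak s_0+t[J])&\le \frac{t^2}{2p} &&\text{if } |t|\le \frac{p-3}2, \label{dupper}\\
d(Y,\mathfrak s_0+t[J])&\ge \frac{t^2}{2p}-\frac12 &&\text{if } |t|\le \frac{p-1}2-2g(K). \label{dlower}
\end{align}
Indeed, the value for the unknot is $t^2/2p$ or $t^2/2p-1/2$. The knot subtracts a nonnegative term, which vanishes in the second range. That range consists of $L$-structures, by \cite[Lemmas 3.1 and 3.2]{Ja}.

\section{Proofs}\label{proofs}

\subsection{Surfaces in sutured manifolds}
This subsection is a version of Scharlemann's theory of parameterizing surfaces \cite[Section 7]{Sc1}. We give proofs because the individual moves are needed later.

Let $N$ be taut, and let $Q\subset N$ be properly embedded with boundary transverse to $\gamma$. Put
\[
x(Q)=\sum_{P}\max\bigl(0,\ \tfrac12|P\cap\gamma|-\chi(P)\bigr),
\]
where $P$ runs over the components of $Q$. A \emph{move} on $Q$ is one of the following operations, performed away from $T$.
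\begin{enumerate}
\item[(M1)] An isotopy through surfaces transverse to $\gamma$.
\item[(M2)] Surgery along a disk $\Delta$ whose interior misses $Q\cup\partial N$. Its boundary either lies in $Q$, or is the union of an arc in $Q$ and an arc in the interior of $R_\pm$. The disk need not be essential.
\item[(M3)] Deletion of the part of $Q$ inside a ball whose frontier misses $Q$. The ball must meet $\partial N$ in the empty set or in a disk in $R_\pm$.
\end{enumerate}

\begin{lemma}\label{moves}
A move preserves the class $[Q]\in H^1(N)$ and does not increase $x(Q)$. If a knot can be isotoped off the new surface, then it can be isotoped off the old one.
\end{lemma}

\begin{proof}
The first sentence is immediate. After (M2), the old surface is isotopic into the union of the new surface and a thin neighborhood of an arc. After (M3), it lies in the union of the new surface and a disjoint ball. A knot can be moved off the arc or the ball.
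\end{proof}

Call $Q$ \emph{clean} if it has no sphere components and no component of $\partial Q$ bounds a disk in $R_\pm$.

Now let $F$ be a taut decomposing surface transverse to $Q$. We assume that $Q\cap T$ is empty, or is one essential curve that meets $F\cap T$ minimally and is not parallel to it. Write $Q^F\subset N^F$ for $Q$ cut along $F$. Call $Q$ \emph{reduced} if it is clean and:
\begin{enumerate}
\item[(R1)] no circle of $Q\cap F$ bounds a disk in $F$;
\item[(R2)] no disk in $R_\pm$ is bounded by an arc of $\partial Q$ and an arc of $\partial F$;
\item[(R3)] no disk in $F$ is bounded by an arc of $Q\cap F$ and an arc in $R_\pm$.
\end{enumerate}

\begin{lemma}\label{reduce}
Any $Q$ can be made reduced by moves. If $Q$ is reduced, then $Q^F$ is clean and $x(Q^F)=x(Q)$.
\end{lemma}

\begin{proof}
Use moves to minimize $(|\partial Q\cap\partial F|,|Q\cap F|,|\partial Q|,|Q|)$ lexicographically, where $|\cdot|$ counts components. Surgery along an innermost or outermost disk gives (R1) and (R3), and an isotopy gives (R2).

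If a component of $\partial Q$ bounds a disk in $R_\pm$, that disk misses $\partial F$, by (R2) and admissibility. An innermost such component can then be removed by (M2) and (M3). A sphere in $Q$ misses $F$, by (R1) and the incompressibility of $F$, so it can be removed by (M3). Thus the minimal $Q$ is reduced.

Now let $Q$ be reduced, and suppose a component of $\partial Q^F$ bounds a disk $E\subset R_\pm^F$. There are no closed seams in $E$. If $E$ meets a seam, an outermost arc cuts off a disk that violates (R2) or (R3). Otherwise $E$ lies in $F$ or in $R_\pm$, contrary to (R1) or to cleanness. So $Q^F$ is clean.

Every component of a clean surface has $\frac12|P\cap\gamma|-\chi(P)\ge0$. Cutting along an arc of $Q\cap F$ raises $\chi$ by one, and creates one crossing with the sutures at each end. Cutting along a circle changes neither quantity. Hence $x(Q^F)=x(Q)$.
\end{proof}

\subsection{Null pieces and their stages}
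A \emph{null piece} consists of a hyperbolic manifold $X$ with boundary tori $T,T_1,\dots,T_k$, and slopes $\mu,\alpha$ on $T$ at distance $q\ge2$. We require that $X(\mu)$ be the exterior of a $k$-component unlink and that $H^1(X,T)\ne0$.

Let $J\subset X(\alpha)$ be the core of the filling. The manifold $X(\alpha)$ embeds in a non-integral surgery on a knot in $S^3$, so closed surfaces in it separate.

Put two parallel essential sutures on each $T_j$. If $k\ge2$, their slopes are arbitrary. If $k=1$, take them to be meridians of the solid torus $X(\mu)$; these are null-homologous in $X$. Then $X$ is taut, while $X(\mu)$ is not.

A \emph{stage} is a sutured manifold $M=N(\alpha)$, where $N$ is obtained from $X$ by finitely many decompositions along taut decomposing surfaces disjoint from $T$. Part (a) of the next lemma is Gabai's argument from \cite{G2}, and part (c) is the homological form of Lackenby's inequality \cite{La1}.

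\begin{lemma}\label{stage}
Let $M$ be a stage.
\begin{enumerate}
\item[(a)] $M$ is taut. It decomposes, through further stages, into balls and a solid torus $U$ with core $J$ and with sutures of slope $\mu$.
\item[(b)] If $S$ is a taut decomposing surface for $M$ that misses $J$, then $M^S$ is a stage.
\item[(c)] Every properly embedded surface $Q\subset M$ satisfies
\[
x(Q)\ge(q-1)|Q\cdot J|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (S4) to $N$, obtaining $N'$. The components of $N'$ that miss $T$ have $b_1=0$, so they are balls. The remaining component $W$ is irreducible and has $b_1\le2$, so $\partial W=T\sqcup T^*$ for a torus $T^*$.

The torus $T^*$ is incompressible in $W$, hence in $X$, so it is boundary parallel. If it were parallel to some $T_j$, then $X\cong W$ and $H^1(X,T)=0$. Therefore $W=T\times I$.

By tautness, $T^*$ carries a nonempty family of essential sutures, of some slope $\sigma$. Filling $N'$ along any slope other than $\sigma$ gives a taut manifold. By (S1), the same filling of each earlier manifold in the sequence is taut. Since $X(\mu)$ is not taut, $\sigma=\mu$. Hence all the $\alpha$-fillings are taut.

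(b) The manifold $N^S$ is irreducible, because $N$ is and $S$ has no closed components. The surfaces $R^S_\pm$ are incompressible in $M^S$, hence in $N^S$. A surface in $N^S$ homologous to $R^S_\pm$ can be closed up along $T$ without increasing $\chi_-$, and it is then homologous to $R^S_\pm$ in $M^S$. So $N^S$ is taut.

(c) By (a) and Lemmas \ref{moves} and \ref{reduce}, it suffices to treat $M=U$. A component $P$ of $Q$ meets the sutures of $U$ at least $2q|P\cdot J|$ times, and $\chi(P)\le1$ whenever $P\cdot J\neq0$. Summing over components gives the inequality.
\end{proof}

\subsection{Flat surfaces}
In this subsection $\partial M=R_+\cup R_-$. For a codimension zero submanifold $A\subset M$ in general position, put
\[
e(A)=\chi(A)-\chi(A\cap R_-).
\]
Cutting $M$ along a transverse cooriented surface $F$ raises both terms by $\chi(A\cap F)$. Therefore
\begin{equation}\label{cut}
e(A^F)=e(A).
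\end{equation}

Let $M$ be taut, and let $Q\subset M$ satisfy $[Q]=0\in H^1(M)$. Choose a locally constant function $h\colon M-Q\to\mathbb Z$ that increases by one across $Q$. Let $A_n$ and $B_n$ be the closures of $\{h\le n\}$ and $\{h>n\}$, and put
\[
H_n=(A_n\cap B_n)\cup(A_n\cap R_+)\cup(B_n\cap R_-).
\]
After its interior is pushed into $M$, this is a properly embedded surface with boundary $\gamma$. Together with $R_-$ it bounds a region homotopy equivalent to $A_n\cup R_-$. Hence
\[
\chi_-(H_n)\ge\chi_-(R_-)\qquad\text{and}\qquad \chi(H_n)-\chi(R_-)=2e(A_n).
\]

\begin{definition}
The surface $Q$ is \emph{flat} if $\chi_-(H_n)=\chi_-(R_-)$ for all $n$.
\end{definition}

\begin{lemma}\label{flat}
\begin{enumerate}
\item[(a)] Moves preserve flatness.
\item[(b)] If no $H_n$ contains a sphere, then $e(A_n)\le0$ for all $n$. Equality holds for all $n$ if and only if $Q$ is flat.
\item[(c)] If $Q$ is clean, then no $H_n$ contains a sphere.
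\end{enumerate}
\end{lemma}

\begin{proof}
(a) Move (M1) preserves the homeomorphism type of each $H_n$. Move (M2) affects only one $H_n$. If $\partial\Delta\subset H_n$, it surgers $H_n$ along $\Delta$; otherwise it replaces one subdisk of $H_n$ by another. Move (M3) deletes closed components, and may replace a subsurface with one boundary circle by a disk. None of these increases $\chi_-$.

(b) If a suture bounds a disk in $M$, then its component of $M$ is a ball with one suture. In such a component $\chi(H_n)\le1=\chi(R_-)$, with equality exactly when $\chi_-(H_n)=0$. In every other component, $\chi=-\chi_-$ for both $H_n$ and $R_-$.

(c) A sphere in $H_n$ misses $\gamma$ and is not a component of $Q$, so it is subdivided by circles of $\partial Q$. These circles lie in $R_\pm$ and are null-homotopic. They therefore bound disks in $R_\pm$, contrary to cleanness.
\end{proof}

\begin{proposition}\label{flatavoid}
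In a stage $M$, the knot $J$ can be isotoped off any flat surface $Q$.
\end{proposition}

\begin{proof}
We induct on the number of decompositions in Lemma \ref{stage}(a). By Lemmas \ref{moves} and \ref{flat}(a), we are free to apply moves to $Q$.

Let $F$ be the first decomposing surface, and make $Q$ reduced. Then $Q$ and $Q^F$ are both clean. By \eqref{cut} and Lemma \ref{flat}, the surface $Q^F$ is flat. By induction $J$ can be isotoped off $Q^F$ in $M^F$, and hence off $Q$ in $M$.

It remains to treat the solid torus $U$. Make $Q$ incompressible and clean, so that it consists of disks and annuli. If it contains no meridian disk, then its components are boundary parallel and it misses a core of $U$.

Suppose instead that $A_n\cap B_n$ contains a meridian disk $D$. Then all components of $Q$ are disks, and they all meet $\gamma$. So $A_n$ is a union of balls, each of which meets $R_-$ in a nonempty union of disks. Thus every ball contributes at most $0$ to $e(A_n)$.

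Let $V$ be an annulus of $R_-$. The curve $\partial D$ crosses $V$ algebraically $q\ge2$ times, so it contains two spanning arcs of $V$ with the same direction. A component of $A_n\cap V$ is adjacent to at most one spanning arc of each direction. Hence the ball of $A_n$ adjacent to $D$ meets $R_-$ in at least two disks. This gives $e(A_n)<0$, contradicting flatness.
\end{proof}

\subsection{Avoiding taut decomposing surfaces}
The next proof compares two homologous surfaces by means of a height function on their complement. This device goes back to Kakimizu \cite{Ka}.

\begin{theorem}\label{avoid}
Let $M$ be a stage, and let $S$ be a taut decomposing surface for $M$ with $S\cdot J=0$. Then $J$ can be isotoped off $S$.
\end{theorem}

\begin{proof}
The class $[S]$ vanishes on $T$. By (S3) and Lemma \ref{stage}(a), there is a taut decomposing surface $F$, disjoint from $J$, such that $[F]=[S]$ and $M^F$ is a stage. If $[S]=0$, take $F=\emptyset$.

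\smallskip\noindent\emph{Step 1: We may assume that $S$ is reduced with respect to $F$.}
By Lemma \ref{moves}, we may replace $S$ by any taut decomposing surface obtained from it by moves. Choose one that minimizes $(|\partial S\cap\partial F|,|S\cap F|)$ lexicographically. It is clean. It satisfies (R1) and (R2), since otherwise an isotopy would lower this pair.

If (R3) fails, take an outermost offending disk $\Delta\subset F$. In $M^S$, this disk either has boundary in $R^S_\pm$ or is a product disk. In the first case, $\partial\Delta$ bounds a disk in $R_\pm^S$ that is divided by a single seam, and one of the two halves violates (R2).

In the second case, surger $S$ along $\Delta$ to obtain $S^*$. Then $M^{S^*}\cong(M^S)^\Delta$, which is taut by (S2). The surface $S^*$ is $\pi_1$-injective, so any component of $\partial S^*$ that is trivial in $R_\pm$ belongs to a boundary parallel disk. Deleting these disks, innermost first, only deletes ball components of $M^{S^*}$. The result contradicts minimality.

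\smallskip\noindent\emph{Step 2: An Euler characteristic identity.}
Since $[S]=[F]$, there is a locally constant function $h\colon M-(S\cup F)\to\mathbb Z$ that increases by one across $S$ and decreases by one across $F$. Thus $h$ is a height function for $S^F\subset M^F$, and $-h$ is one for $F^S\subset M^S$. Fix $n$, and consider the closed regions
\[
A=\{h\le n\}\subset M^F,\qquad A^*=\{h>n\}\subset M^S .
\]
Cut $A$ along $S$, and cut $A^*$ along $F$. The two results partition the manifold obtained by cutting $M$ along both surfaces. In either order of cutting, the $R_-$ of that manifold is the union of its inward-cooriented faces. So \eqref{cut} gives
\begin{equation}\label{sum}
e(A)+e(A^*)=e(M)=0 .
\end{equation}
The surface $S^F$ is clean by Lemma \ref{reduce}, so $e(A)\le0$ by Lemma \ref{flat}.

\smallskip\noindent\emph{Step 3: We also have $e(A^*)\le0$.}
By Lemma \ref{flat}(b), it suffices to show that the surface $H^*\subset M^S$ associated with $A^*$ contains no sphere. Suppose that $\Theta$ is such a sphere. It misses the sutures of $M^S$.

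Suppose that $\Theta$ meets $S_+$. Then $\Theta\cap S_+$ is a union of components of $A^*\cap S_+$, and $F$ divides it into components of $S^F$. Choose one of these, $P$, on which $h$ is maximal.

Along every edge of $P$ that lies in $F$, the coorientation of $F$ points out of $P$. Every other edge of $P$ lies in $R_+$, because $\partial S_+\cap R_-$ is part of the sutures of $M^S$. Hence $\partial P$ is a nonempty subset of $R_+^F$.

The circles of $\partial P$ lie on $\Theta$, so they are null-homotopic in $M$, and therefore in $M^F$. They thus bound disks in $R_+^F$, which contradicts the cleanness of $S^F$. The same argument, with $h$ minimal, shows that $\Theta$ misses $S_-$.

So $\Theta$ is assembled from components of $F$ and pieces of $R_\pm$, glued along circles of $\partial F$. Such a circle is null-homotopic, contrary to the admissibility of $F$.

\smallskip
By \eqref{sum}, we conclude that $e(A)=0$ for every $n$. Hence $S^F$ is flat in the stage $M^F$, and Proposition \ref{flatavoid} moves $J$ off it.
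\end{proof}

The following consequence is known \cite{La1}. We include a short proof.

\begin{corollary}\label{hyp}
For a null piece, $X(\alpha)$ is hyperbolic.
\end{corollary}

\begin{proof}
The manifold $X(\alpha)$ is taut, so it is irreducible. It is not a solid torus, because the sutures would then be meridians. Every torus in it is flat, and so can be made to miss $J$. Since $X$ is hyperbolic, $X(\alpha)$ is atoroidal. By Thurston's theorem, it remains to show that it is not Seifert fibered. Suppose that it is.

If $k\ge2$, take the sutures to be fibers. Two oppositely cooriented copies of a vertical annulus from $T_1$ to $T_2$ form a flat surface. Proposition \ref{flatavoid} then gives an essential annulus in $X$, a contradiction.

If $k=1$, then $X(\alpha)$ fibers over the circle, and the boundary of the fiber is one curve parallel to the sutures. Decompose along the fiber, then along the product annulus that cuts off the collar of $T_1$, and then along product disks that cut the remaining product into a ball. The fiber has zero intersection number with $J$, since $J$ is torsion in homology. So do the other surfaces, by Lemma \ref{stage}(c). By Theorem \ref{avoid}, $J$ lies in a ball or in a collar of $T_1$. This contradicts the hyperbolicity of $X$.
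\end{proof}

\subsection{Two dual knots}
Let $K$ be a null satellite of genus $g$ whose outermost piece $X$ is hyperbolic, and let $\alpha=p/q$ with $q\ge2$. Then $(X,\mu,\alpha)$ is a null piece. Put $Y=S^3_{p/q}(K)$.

\begin{proposition}\label{two}
Suppose that $|p|>4g-2$, and that $X(\alpha)=X'(\alpha')$ for a second null piece, with distance $q'\ge2$ and core $J'$. Then either $J'$ is isotopic to $J$, or
\[
[J']=w[\mu]\in H_1(Y)\qquad\text{with}\qquad (q'-1)|w|\le 2g-1 .
\]
\end{proposition}

\begin{proof}
If $k\ge2$, take the sutures to be longitudes of the companions. If $k=1$, both null pieces prescribe the unique null-homologous slope of $X(\alpha)$. In either case $M_0=X(\alpha)$ is a stage for both knots.

Let $\phi\in H^1(E(K))$ be the linking number with $K$. Isotope a minimal genus Seifert surface to meet the tori $T_j$ essentially, and intersect it with $X$. Join oppositely oriented boundary curves on each $T_j$ by annuli. This produces a surface $Q\subset X$, dual to $\phi$, that misses the sutures and satisfies
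\begin{equation}\label{Q}
x(Q)\le2g-1,\qquad Q\cap T=\text{one longitude of }K .
\end{equation}

Apply Lemma \ref{stage}(a) to $J'$. We obtain stages $M_0,M_1,\dots,M_\ell$ for $J'$, with $M_{i+1}=M_i^{F_i}$. As long as $F_i\cdot J=0$, use Theorem \ref{avoid} to isotope $J$ off $F_i$ within $M_i$. The isotopy may cross $J'$, and it carries $Q$ along. By Lemma \ref{stage}(b), $M_{i+1}$ is then a stage for both knots. By Lemmas \ref{moves} and \ref{reduce}, the exterior of $J$ in $M_{i+1}$ again contains a surface dual to $\phi$ that satisfies \eqref{Q}.

\smallskip\noindent\emph{Case 1: The process reaches $M_\ell$.}
The exterior of $J$ is irreducible, so $J$ lies in the solid torus $U$ with core $J'$. The torus $\partial U$ is incompressible in the exterior of $J$ in $U$, hence in $X$. It is not parallel to any $T_j$, because $M_0$ is not a solid torus. So it is parallel to $T$, and $J$ is also a core of $U$.

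\smallskip\noindent\emph{Case 2: We have $F_i\cdot J\ne0$ at some stage.}
Let $N$ be the exterior of $J$ in $M_i$. By (S3), choose a taut decomposing surface $S^\circ\subset N$ dual to the restriction of $[F_i]$. It meets $T$ in $r=|F_i\cdot J|$ coherently oriented curves of slope $\alpha$.

Cap these curves off to obtain $S\subset M_i$, with $[S]=[F_i]$. No component of $S$ is closed, since such a component would have nonzero intersection number with $J$. Thus $S$ is admissible.

The torus $T$ contributes sutures $a_1,\dots,a_r$ to $N'=N^{S^\circ}$. The manifold $M_i^S$ is obtained from $N'$ by attaching $2$-handles along them. Make $Q$ reduced with respect to $S^\circ$, and cut it to obtain $Q'\subset N'$ with $x(Q')\le2g-1$. The oriented boundary of $Q'$ crosses each $a_j$ exactly $|p|$ times. All these crossings have the same direction, say upward from $R_-$ to $R_+$.

Consider a component $P$ of $Q'$ with $u\ge1$ upward crossings of the sutures. It also has $u$ downward crossings, so $x(P)=u-\chi(P)$. This is at least $u/2$ unless $P$ is a product disk. Hence at most $4g-2$ upward crossings lie on components that are not product disks.

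Since $|p|>4g-2$, each $a_j$ is crossed by a product disk $D_j\subset Q'$. The other crossing of $D_j$ is downward, so it lies on none of $a_1,\dots,a_r$. Therefore the disks $D_j$ are distinct, and they cancel the $2$-handles.

Let $N''$ be $N'$ decomposed along these disks; it is taut by (S2). The manifold $M_i^S$ is the union of $N''$ and $r$ product balls, each attached along a single product disk. So $M_i^S\cong N''$ is taut.

We have $S\cdot J'=F_i\cdot J'=0$. Theorem \ref{avoid}, now applied to $J'$, moves $J'$ off $S$. A further isotopy moves it into $N''$. By Lemma \ref{stage}(b), the union of $N''$ and the balls is a stage for $J'$.

Finally, $N''$ lies in $E(K)$. Removing the disks $D_j$ from $Q'$ leaves a surface in $N''$ that is dual to $\phi$. With $w=\phi(J')$, Lemma \ref{stage}(c) gives $(q'-1)|w|\le2g-1$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{bound}}
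By (D5), we may assume that $K$ is prime. A cable space has nonzero winding number, so (D1) shows that the outermost piece $X$ is hyperbolic. The next lemma compares JSJ decompositions, following the approach of \cite{So,Mc}.

\begin{lemma}\label{dich}
Suppose that $Y=S^3_{p/q}(K)\cong S^3_{p/q}(K')$, where $K'\ne K$, $q\ge2$ and $|p|>4g-2$. Let $J'$ be the dual knot of $K'$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $[J']=\pm w[\mu]$ for an integer $w$ satisfying \eqref{maineq}.
\item[(ii)] For some $j$, the manifold $Z_j=Y-\operatorname{int}E_j$ has an $S^3$ filling.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{hyp}, $M=X(p/q)$ is a hyperbolic JSJ piece of the toroidal manifold $Y$. So $K'$ is not trivial or a torus knot, and by (D4) it is not hyperbolic.

Whenever the exceptional case of (D2) occurs, replace the cable by its companion. This yields $Y=S^3_{p/q'}(C)$ with $q'=qs^2$, where either $s=1$ and $C=K'$, or $s\ge2$. The knot $C$ is again a satellite. Let $X_C$ be its outermost piece and $J_C$ its dual knot.

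In $H_1(Y)$ we have $[\mu_C]=s[\mu']$, $[\mu_C]=\pm q'[J_C]$ and $[\mu']=\pm q[J']$. Hence $[J']=\pm s[J_C]$.

By (D1)--(D4) and Corollary \ref{hyp}, the manifold $X_C(p/q')$ is irreducible with incompressible boundary. It is either a graph manifold, or it is hyperbolic and so is $X_C$. Consequently $M$ is isotopic either to $X_C(p/q')$ or to a JSJ piece of $E(C)$ other than $X_C$.

In the second case, $J_C$ lies in some $E_j$. Then $Z_j$ embeds in $S^3$ and has incompressible torus boundary. Its complement is a solid torus, which gives (ii).

In the first case, $C$ and $K$ have the same outermost companion exteriors. If $k\ge2$, then $C$ is null. If $k=1$, the rational longitude of $M$ is the meridian of $E_1$, which is unique by \cite{GL1}. A pattern of winding number $\omega\neq0$ would give rational longitude $p/(q'\omega^2)$ instead. So again $C$ is null, and Proposition \ref{two} applies to $J$ and $J_C$.

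If $J$ and $J_C$ are isotopic, then \cite{GL1} gives $C=K$ and $q'=q$. Hence $K'=K$, which is excluded. So $[J_C]=w_0[\mu]$ with $(qs^2-1)|w_0|\le2g-1$. Put $w=s|w_0|$. Then $[J']=\pm w[\mu]$ and $(q-1)w\le2g-1$.

The classes $[\mu]$ and $[\mu']=\pm qw[\mu]$ both have self-linking $-q/p$ in $\mathbb Q/\mathbb Z$. Hence $q^2w^2\equiv1\pmod p$. Since $|p|>1$, it follows that $w\neq0$.
\end{proof}

In case (ii), write the filling slope as $\sigma=a\,m_j+b\,l_j$, where $m_j$ and $l_j$ are the meridian and longitude of $E_j$. The first homology of $Z_j(\sigma)$ has generators $\mu,l_j$ and relations
\[
p\mu+q\omega_jl_j=0,\qquad a\omega_j\mu+b\,l_j=0 .
\]
This group is trivial, so
\begin{equation}\label{det}
pb-qa\omega_j^2=\pm1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose that $|p|>4g-2$. All $\omega_j$ vanish, so \eqref{det} rules out (ii), and \eqref{maineq} holds. Since $2\le qw\le2(q-1)w\le4g-2$, we obtain
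\[
|p|\le q^2w^2-1<(4g-2)^2 .
\]

Now let $q=2$ and suppose that $|p|\ge20g$. After mirroring, we may assume $p>0$. We have $[J']=\pm2w[J]$ and $4w\le8g-4\le\frac{p-1}2-2g$. Apply \eqref{dupper} for $K'$ and \eqref{dlower} for $K$ to the structure $\mathfrak s_0+2[J']$. This gives
\[
\frac{16w^2}{2p}-\frac12\le\frac4{2p},
\]
that is, $p\ge16w^2-4$. This contradicts $p\le4w^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (D5), it suffices to bound $|p|$ for each fixed $q\ge2$. We may assume $|p|>4g-2$. In case (i) of Lemma \ref{dich}, we have $|p|<(4g-2)^2$ as above.

In case (ii), equation \eqref{det} forces $\omega_j\ne0$, so $k\ge2$. By Thurston's Dehn surgery theorem, $X(p/q,\sigma)$ is hyperbolic unless $p/q$ or $\sigma$ lies in a finite set depending only on $X$. If it were hyperbolic, the boundary of another companion exterior would be incompressible in $Z_j(\sigma)=S^3$. So we may assume that $\sigma$ lies in that finite set.

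Since $q\ge2$, equation \eqref{det} gives $b\ne0$. Therefore $|p|\le q|a|\omega_j^2+1$, which completes the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{Computations for Example \ref{genusone}}
Composite knots and cables of nontrivial knots have genus at least two, so the outermost piece $X$ is hyperbolic. Additivity of the Thurston norm over the JSJ pieces gives
\[
1=2g-1=\|\phi|_X\|+\sum_j\omega_j(2g_j-1),
\]
where $g_j$ is the genus of the $j$-th companion. The first term on the right is positive, so $K$ is totally null.

By Theorem \ref{bound}, a non-integer non-characterizing slope with $|p|>2$ has $w=1$ and $q=2$. Then $p$ divides $3$.

\subsection{Computations for Example \ref{doubles}}
We work over $\mathbb F=\mathbb Z/2\mathbb Z$. Property Spli$\mathbb F$F requires, among other things, that the summands of the $\mathbb F[U]$-module $H_*(A_0^+)$ isomorphic to $\mathbb F$ occupy at most one odd grading \cite{Mc}.

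For a genus one knot, the map $H_*(A_0^+)\to HF^+(S^3)$ is onto. Its kernel is $\widehat{HFK}(K,1)$, with grading lowered by two and with trivial $U$-action. So the odd part of $\widehat{HFK}(K,1)$ gives such summands.

For the double of $T_{(2,2n+1)}$, Hedden's formula \cite[Theorem 1.2]{He} shows that $\widehat{HFK}(K,1)$ is nonzero in gradings $-1,-3,\dots,1-2n$. The property therefore fails for $n\ge2$.

\subsection{Proof of Corollary \ref{twist}}
Let $X$ be the link exterior and $T=\partial N(c)$. Let $\mu$ be the twisting slope and $\alpha$ the meridian of $c$. This is a null piece with $X(\alpha)=E(K)$, and its sutures are longitudes of $K$. A minimal genus Seifert surface is a taut decomposing surface, and it has zero intersection number with $c$. Theorem \ref{avoid} now applies. \qed

\end{document}
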